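\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\mpair}{m_{\mathrm{pair}}}

\begin{document}

\title{Purely exponential off-diagonal hypergraph Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a $3$-uniform hypergraph $H$ with $21$ vertices and $25$ edges for which $r_3(H,K_n)=2^{\Theta(n)}$.
This settles a problem of Conlon, Fox, Gunby, He, Mubayi, Suk, and Verstra\"ete, and shows that a 1972 lower bound of Erd\H{o}s and Hajnal can be sharp.
The method also gives a $k$-uniform example for every $k\geq4$.
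\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $H$ be a $k$-uniform hypergraph, or $k$-graph.
By Ramsey's theorem~\cite{Ramsey}, every sufficiently large $k$-graph contains a copy of $H$ or an independent set of size $n$.
The smallest number of vertices that guarantees this is the \emph{off-diagonal Ramsey number} $r_k(H,K_n)$, which we study for fixed $H$ as $n\to\infty$.
For graphs it is always bounded by a polynomial in $n$.
For $k\geq3$ its growth depends strongly on $H$, and it is a basic problem to decide which growth rates occur.

Several rates are known for $k=3$.
Erd\H{o}s and Hajnal~\cite{EH72} gave a polynomial bound for subgraphs of iterated blow-ups of an edge.
Gishboliner, Hajebi, and Li~\cite{GHL} recently showed that there are no other polynomial examples, as conjectured in~\cite{CFGHMSVY}.
There are $3$-graphs with growth $2^{\Theta(\log^2n)}$~\cite{HNPV,CHNP}, and Fox and He~\cite{FH21} proved that links of odd cycles have growth $2^{\Theta(n\log n)}$.
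This paper concerns the rate $2^{\Theta(n)}$, which arises from the following notion.

\begin{definition}
\label{def:positional}
A \emph{positional labeling} of a $k$-graph $H$ is a linear order on $V(H)$ together with a map $\lambda:\binom{V(H)}2\to\binom{[k]}2$ such that every edge $\{v_1<\dots<v_k\}$ satisfies
\begin{equation}
\label{eq:positional}
    \lambda(v_av_b)=\{a,b\}\qquad\text{for all }1\leq a<b\leq k.
\end{equation}
\end{definition}

The $3$-graphs with a positional labeling are called \emph{$123$-inducible} in~\cite{CFGHMSV}.
Reiher, R\"odl, and Schacht~\cite{RRS18} showed that they are exactly those of uniform Tur\'an density zero.
By labeling pairs at random, Erd\H{o}s and Hajnal~\cite{EH72} proved that every other $3$-graph $H$ satisfies
\begin{equation}
\label{eq:EH}
    r_3(H,K_n)\geq2^{\Omega(n)}.
\end{equation}

In many cases~\eqref{eq:EH} has since been improved to $2^{\Omega(n\log n)}$.
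Conlon, Fox, and Sudakov~\cite{CFS10} did this for cliques, and Fox and He~\cite{FH21} for links of non-bipartite graphs.
Conlon, Fox, Gunby, He, Mubayi, Suk, and Verstra\"ete~\cite{CFGHMSV} then introduced a parameter $\mpair(H)$, which exceeds $1/3$ exactly when $H$ has no positional labeling, and obtained the improvement whenever $\mpair(H)\geq1/2$.
In~\cite[Section~4.2]{CFGHMSV} they showed that the range $1/3<\mpair(H)<1/2$ is nonempty, and observed that the rate $2^{\Theta(n)}$ occurs if one forbids a family of $3$-graphs.
They left open whether it occurs for a single $3$-graph.
Our first result shows that it does.

\begin{theorem}
\label{thm:three}
There is a $3$-graph $H_3$ with $21$ vertices and $25$ edges such that
\[
    r_3(H_3,K_n)=2^{\Theta(n)}.
\]
The same estimate holds with $K_n$ replaced by the complete tripartite $3$-graph $K_{n,n,n}$.
\end{theorem}

The $3$-graph $H_3$ has no positional labeling, so~\eqref{eq:EH} cannot be improved in general.
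Our second result extends this to higher uniformity.

\begin{theorem}
\label{thm:k}
For every $k\geq4$, there is a $k$-graph $H_k$ such that $r_k(H_k,K_n)=2^{\Theta_k(n)}$.
\end{theorem}

The main work is in the upper bounds.
If the links of all odd cycles are forbidden, such a bound is easy: every link is bipartite, so one can repeatedly select a vertex and retain half of the others.
This argument needs infinitely many forbidden $3$-graphs, since graphs without short odd cycles can have large chromatic number.

We instead build an independent set from two halves.
We design $H_k$ so that its absence produces large sets $X$ and $Y$ with the following property: the pairs in $X$ that lie in an edge meeting $Y$ form a graph whose cliques are independent, and likewise with $X$ and $Y$ exchanged.
Either one of these two graphs has a large clique, and we are done, or we can look for half of the independent set on each side while avoiding them.
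Repeated splitting was also used for the quasipolynomial upper bounds in~\cite{HNPV,CHNP}.
The new difficulty is that each split adds a graph which all later steps must avoid.
We control these graphs with dependent random choice and a potential function of their clique numbers, so that the losses at successive levels decay geometrically.

All logarithms are to base $2$, and we make no attempt to optimize constants.

\subsection*{Organization}
Section~\ref{sec:lower} defines the hypergraphs $H_k$ and proves the lower bounds.
Section~\ref{sec:criterion} gives a general criterion for a hypergraph to have an independent set of logarithmic size.
In Section~\ref{sec:upper}, we verify this criterion and complete the proofs of Theorems~\ref{thm:three} and~\ref{thm:k}.

\section{The hypergraphs \texorpdfstring{$H_k$}{Hk} and the lower bound}
\label{sec:lower}

Each $H_k$ consists of a central edge $p=\{p_1,\dots,p_k\}$ and three gadgets, one for each pair $1\leq i<j\leq3$.
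Every gadget uses its own new vertices.
To \emph{attach} a vertex $v$ to $p_i$ means to add the edge $(p\setminus\{p_i\})\cup\{v\}$.
The $(i,j)$-gadget is defined as follows.
\begin{itemize}
    \item For $k=3$, take new vertices $u,v_1,\dots,v_5$ and add the edges
    \[
        uv_1v_2,\qquad uv_2v_3,\qquad uv_3v_4,\qquad uv_4v_5.
    \]
    Attach $v_2$ and $v_5$ to $p_i$, and attach $v_1$ and $v_4$ to $p_j$.
    \item For $k\geq4$, add an edge $e$ consisting of $k$ new vertices, and attach each of them to $p_i$.
    For every pair $\{x,x'\}\subseteq e$, add an edge $e_{xx'}$ consisting of $x$, $x'$, and $k-2$ new vertices, and attach one of these $k-2$ vertices to $p_j$.
\end{itemize}
Thus $H_3$ has $3+3\cdot6=21$ vertices and $1+3\cdot8=25$ edges.

\begin{proposition}
\label{prp:no-labeling}
For every $k\geq3$, the $k$-graph $H_k$ has no positional labeling.
\end{proposition}

\begin{proof}
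Suppose it has one.
By~\eqref{eq:positional}, if two edges share at least two vertices, then each shared vertex occupies the same position in both.
In particular, if $S\cup\{x\}$ and $S\cup\{y\}$ are distinct edges with $|S|=k-1$, then $x$ and $y$ occupy the same position in their respective edges.
Hence
\begin{equation}
\label{eq:same-side}
    x<s\iff y<s\qquad\text{for every }s\in S.
\end{equation}

Let $p_\ell$ be the middle one of $p_1,p_2,p_3$ in the order, and let $i<j$ be the other two indices.
By~\eqref{eq:same-side}, the vertices attached to $p_i$ all lie on one side of $p_\ell$, and those attached to $p_j$ all lie on the other.
We show that the $(i,j)$-gadget makes this impossible.

If $k=3$, the separation by $p_\ell$ gives $v_1<v_2\iff v_4<v_5$.
But applying~\eqref{eq:same-side} to consecutive edges of the gadget gives
\[
    v_1<v_2\iff v_3<v_2\iff v_3<v_4\iff v_5<v_4,
\]
a contradiction.

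If $k\geq4$, let $x$ and $x'$ be the first and last vertices of $e$.
They are then also the first and last vertices of $e_{xx'}$.
So a vertex attached to $p_j$ lies between two vertices attached to $p_i$, which is again a contradiction.
\end{proof}

The lower bounds now follow from the Erd\H{o}s--Hajnal construction, which we include for completeness.

\begin{proposition}
\label{prp:lower}
For every $k\geq3$, we have $r_k(H_k,K_n)\geq2^{\Omega_k(n)}$.
Moreover, $r_3(H_3,K_{n,n,n})\geq2^{\Omega(n)}$.
\end{proposition}

\begin{proof}
Put $K=\binom k2$ and choose $\lambda:\binom{[N]}2\to\binom{[k]}2$ uniformly at random.
Let $G$ be the $k$-graph on $[N]$ whose edges are the $k$-sets satisfying~\eqref{eq:positional}.
Every subgraph of $G$ has a positional labeling, so $G$ is $H_k$-free by Proposition~\ref{prp:no-labeling}.

In any set of $n\geq k$ vertices, we can greedily choose at least
\[
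    \frac{\binom nk}{K\binom{n-2}{k-2}}=\frac1{K^2}\binom n2
\]
subsets of size $k$, no two of which share a pair.
Each of them is an edge of $G$ with probability $K^{-K}$, and these events are independent.
The expected number of independent $n$-sets is therefore at most
\[
    N^n\exp\left(-K^{-K-2}\binom n2\right).
\]
This is less than $1$ for $N=\lfloor2^{cn}\rfloor$ when $c=c(k)>0$ is small enough.

For the second statement, a Latin square gives $n^2$ edges of $K_{n,n,n}$, no two of which share a pair.
So the expected number of copies of $K_{n,n,n}$ in the complement of $G$ is at most $N^{3n}(26/27)^{n^2}$, and we conclude in the same way.
\end{proof}

\section{A general criterion for finding large independent sets}
\label{sec:criterion}

The results of this section do not involve $H_k$.
Let $G$ be a $k$-graph with $k\geq3$.
For disjoint sets $X,Y\subseteq V(G)$, let $\Gamma(X,Y)$ be the graph on $X$ in which two vertices are adjacent if they lie together in an edge of $G$ that meets $Y$.

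\begin{definition}
\label{def:separated}
We say that $X$ is \emph{shielded from} $Y$ if no edge of $G$ inside $X$ is a clique of $\Gamma(X,Y)$.
Equivalently, every clique of $\Gamma(X,Y)$ is independent in $G$.
Two disjoint sets form a \emph{separated pair} if each is shielded from the other.
\end{definition}

The criterion says that it is enough to find a large separated pair inside every large set.

\begin{proposition}
\label{prp:criterion}
Let $n$ be a power of $2$, let $L=10^5n$, and let $G$ be a $k$-graph on $2^L$ vertices, where $k\geq3$.
Suppose that every set $U\subseteq V(G)$ with $|U|\geq2^{\sqrt L}$ contains a separated pair $X,Y$ with
\[
    |X|,\,|Y|\geq2^{-\sqrt L}|U|.
\]
Then $G$ has an independent set of size $n$.
\end{proposition}

\subsection{Dependent random choice}

We use the basic form of dependent random choice (see~\cite{FS11}), with the parameters chosen to balance the losses on the two sides.

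\begin{lemma}
\label{lem:drc}
Let $r$ be a positive integer, let $1\leq w\leq L$, and put $\kappa=3\sqrt{rwL}$.
Consider a bipartite graph of density at least $2^{-w}$ between nonempty sets $X$ and $Y$, where $|X|\leq2^L$.
Then there is a set $X'\subseteq X$ with $|X'|\geq2^{-\kappa}|X|$ such that every $r$-subset of $X'$ has at least $2^{-\kappa}|Y|$ common neighbors in $Y$.
\end{lemma}

\begin{proof}
Put $t=\lceil\sqrt{rL/w}\,\rceil$, and let $X_0$ be the common neighborhood of $t$ independent uniformly random vertices of $Y$.
By convexity, $\mathbb E|X_0|\geq2^{-wt}|X|$.

Call an $r$-subset of $X$ \emph{bad} if it has fewer than $2^{-\kappa}|Y|$ common neighbors.
A bad set lies in $X_0$ with probability at most $2^{-\kappa t}$.
Since $\sqrt{rwL}\geq w$, we have
\[
    \kappa t\geq2t\sqrt{rwL}+wt\geq2rL+wt.
\]
So the expected number of bad subsets of $X_0$ is at most
\[
    |X|^r2^{-\kappa t}\leq2^{(r-1)L-2rL-wt}|X|\leq2^{-wt-1}|X|.
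\]
Deleting one vertex from each bad subset therefore leaves, for some outcome, a set $X'$ of size at least $2^{-wt-1}|X|$.
Finally, $wt+1\leq\sqrt{rwL}+w+1\leq\kappa$.
\end{proof}

\subsection{A doubling lemma}

Let $n=2^D$, $L$, and $G$ be as in Proposition~\ref{prp:criterion}.
For $0\leq j\leq D$, set
\[
    m_j=\frac n{2^j}
    \qquad\text{and}\qquad
    \psi_j=\sqrt L+20\sum_{i=j}^{D-1}\sqrt{(i+2)m_iL}.
\]
For $i\geq1$ and $x\geq0$, set
\[
    \phi_i(x)=16\sqrt{(i+1)xL}.
\]
At depth $j$ of the recursion, we seek an independent set of size $m_j$ which also avoids $j$ graphs inherited from earlier splits.
The term $\psi_j$ pays for the splits still to come.
The term $\phi_i$, evaluated at the clique number of the $i$th graph, pays for avoiding that graph.
We write $\omega(\Gamma)$ for the clique number of a graph $\Gamma$.

\begin{lemma}
\label{lem:doubling}
Let $0\leq j\leq D$, let $U\subseteq V(G)$, and let $\Gamma_1,\dots,\Gamma_j$ be graphs on $U$.
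If
\begin{equation}
\label{eq:potential}
    \log|U|\geq\psi_j+\sum_{i=1}^j\phi_i\bigl(\omega(\Gamma_i)\bigr),
\end{equation}
then $U$ contains a set of size $m_j$ which is independent in $G$ and in each of $\Gamma_1,\dots,\Gamma_j$.
\end{lemma}

\begin{proof}
We use downward induction on $j$ and, for fixed $j$, induction on $|U|$.
If $j=D$, then $m_j=1$ and any vertex of $U$ will do.

Suppose that $j<D$.
Since $\psi_j\geq\sqrt L$, the set $U$ contains a separated pair $X,Y$ with
\begin{equation}
\label{eq:XY}
    \log|X|,\ \log|Y|\geq\log|U|-\sqrt L.
\end{equation}
If one of the inherited graphs is dense between $X$ and $Y$, we will halve its clique number.
If none is, we will split the problem in two.

\medskip
\noindent\emph{Case 1: some $\Gamma_i$ has density at least $2^{-(i+1)}$ between $X$ and $Y$.}

Write $\omega=\omega(\Gamma_i)$ and $r=\lceil\omega/2\rceil$.
Apply Lemma~\ref{lem:drc} to the edges of $\Gamma_i$ between $X$ and $Y$, with $w=i+1$, to obtain $X'\subseteq X$.
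If $X'$ contains no $r$-clique of $\Gamma_i$, let $U'=X'$.
Otherwise, let $U'$ be the common $\Gamma_i$-neighborhood in $Y$ of such a clique.
The clique number of $\Gamma_i[U']$ is at most $r-1$ in the first case and at most $\omega-r$ in the second.
So in both cases it is at most $\omega/2$.

By~\eqref{eq:XY} and Lemma~\ref{lem:drc},
\[
    \log|U|-\log|U'|\leq\sqrt L+3\sqrt{(i+1)rL}\leq4\sqrt{(i+1)\omega L}.
\]
On the other hand,
\[
    \phi_i(\omega)-\phi_i(\omega/2)=(16-8\sqrt2)\sqrt{(i+1)\omega L}\geq4\sqrt{(i+1)\omega L}.
\]
The other clique numbers cannot increase on passing to $U'$.
Hence~\eqref{eq:potential} holds for $U'$ and the graphs $\Gamma_1[U'],\dots,\Gamma_j[U']$.
As $U'$ is a proper subset of $U$, we are done by induction on $|U|$.

\medskip
\noindent\emph{Case 2: every $\Gamma_i$ has density less than $2^{-(i+1)}$ between $X$ and $Y$.}

Let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_j$, which has no edges if $j=0$.
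Let $\Lambda$ be the bipartite graph of pairs between $X$ and $Y$ that are not edges of $\Gamma$.
Its density is at least $1-\sum_{i\geq1}2^{-(i+1)}=1/2$.
Define graphs on $X$ and on $Y$, respectively, by deleting the edges of $\Gamma$:
\[
    \Gamma_X=\Gamma(X,Y)\setminus\Gamma,\qquad\Gamma_Y=\Gamma(Y,X)\setminus\Gamma.
\]
A clique in either graph is independent in $\Gamma$ by definition, and independent in $G$ because $X,Y$ is a separated pair.
A clique of size $m_j$ would thus be the set we want, so we may assume that
\begin{equation}
\label{eq:new-cliques}
    \omega(\Gamma_X),\ \omega(\Gamma_Y)<m_j.
\end{equation}

Put $\kappa=3\sqrt{m_{j+1}L}$, and let $W$ be any subset of $X$ with $|W|\geq2^{-\kappa}|X|$.
By~\eqref{eq:potential}, \eqref{eq:XY}, and the identity $\psi_j-\psi_{j+1}=20\sqrt{(j+2)m_jL}$, we have
\begin{align*}
    \log|W|&\geq\log|U|-4\sqrt{m_jL}\\
    &\geq\psi_{j+1}+\phi_{j+1}(m_j)+\sum_{i=1}^j\phi_i\bigl(\omega(\Gamma_i)\bigr).
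\end{align*}
In view of~\eqref{eq:new-cliques}, the case $j+1$ of the lemma applies to $W$ with the graphs
\[
    \Gamma_1[W],\ \dots,\ \Gamma_j[W],\ \Gamma_X[W].
\]
So $W$ contains a set of size $m_{j+1}$ which is independent in $G$, $\Gamma$, and $\Gamma_X$, and hence also in $\Gamma(X,Y)$.
By symmetry, the corresponding statement holds for every subset of $Y$ of size at least $2^{-\kappa}|Y|$.

Now apply Lemma~\ref{lem:drc} to $\Lambda$, with $w=1$ and $r=m_{j+1}$, to obtain $X'\subseteq X$.
By the previous paragraph, $X'$ contains a set $A$ of size $m_{j+1}$ which is independent in $G$, $\Gamma$, and $\Gamma(X,Y)$.
The common $\Lambda$-neighborhood of $A$ has size at least $2^{-\kappa}|Y|$.
It therefore contains a set $B$ of size $m_{j+1}$ which is independent in $G$, $\Gamma$, and $\Gamma(Y,X)$.

The set $A\cup B$ has size $m_j$.
It is independent in $\Gamma$, because all pairs between $A$ and $B$ belong to $\Lambda$.
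Suppose that it contains an edge of $G$.
This edge must meet both $A$ and $B$, and since $k\geq3$, it has two vertices in one of them.
These two vertices are adjacent in $\Gamma(X,Y)$ or in $\Gamma(Y,X)$, contrary to the choice of $A$ and $B$.
So $A\cup B$ is independent in $G$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:criterion}]
Bernoulli's inequality gives $i+2\leq2(25/16)^i$ for all integers $i\geq0$, so
\[
    \sum_{i\geq0}\sqrt{\frac{i+2}{2^i}}\leq\sqrt2\sum_{i\geq0}\left(\frac5{4\sqrt2}\right)^i<13.
\]
Hence $\psi_0\leq\sqrt L+260\sqrt{nL}\leq261\sqrt{nL}\leq L$, where the last step uses $261^2<10^5$.
Lemma~\ref{lem:doubling}, applied with $j=0$ and $U=V(G)$, now gives an independent set of size $m_0=n$.
\end{proof}

\section{Finding separated pairs and the proofs of Theorems~\ref{thm:three} and~\ref{thm:k}}
\label{sec:upper}

A \emph{homomorphism} from a $k$-graph $H$ to a $k$-graph $G$ is a map $V(H)\to V(G)$ which sends each edge onto an edge.
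We first show that separated pairs are plentiful when there is no homomorphism from $H_k$ to $G$.
We then pass from homomorphisms to copies at a polynomial cost.

\subsection{Separated pairs}

For a $(k-1)$-set $S\subseteq V(G)$, write $N(S)$ for the set of vertices $v$ such that $S\cup\{v\}$ is an edge.

\begin{lemma}
\label{lem:gadgets}
Let $G$ be a $k$-graph, $k\geq3$, admitting no homomorphism from $H_k$.
Let $q=\{q_1,\dots,q_k\}$ be an edge of $G$, and let $P_1,\dots,P_k$ be pairwise disjoint sets with $P_i\subseteq N(q\setminus\{q_i\})$.
Then two of the $P_i$ form a separated pair.
\end{lemma}

\begin{proof}
Suppose not.
We construct a homomorphism which sends each $p_i$ to $q_i$, possibly after reindexing.
The edge attaching a vertex $v$ to $p_i$ is preserved as long as $v$ is sent into $P_i$.
The gadgets share only the vertices of $p$, so we can treat them one at a time.

First let $k=3$, and fix $1\leq i<j\leq3$.
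One of $P_i,P_j$ is not shielded from the other.
Thus $G$ has edges $abc$, $a'bc$, and $ab'c$, where $a,b,c$ lie in one of the two sets and $a',b'$ lie in the other.
Map the $(i,j)$-gadget by sending $u$ to $c$ and
\[
    (v_1,v_2,v_3,v_4,v_5)\longmapsto
    \begin{cases}
        (a',b,a,b',a)&\text{if }a,b,c\in P_i,\\
        (b,a',b,a,b')&\text{if }a,b,c\in P_j.
    \end{cases}
\]
In both cases, each edge $uv_\ell v_{\ell+1}$ is sent onto one of $abc$, $a'bc$, and $ab'c$.
Also, $v_2$ and $v_5$ are sent into $P_i$, while $v_1$ and $v_4$ are sent into $P_j$.
This gives a homomorphism from $H_3$ to $G$, a contradiction.

Now let $k\geq4$.
We can orient each pair of $P_1,\dots,P_4$ so that the tail is not shielded from the head.
The resulting tournament has a vertex of out-degree at least two, and so contains a transitive triangle.
After reindexing the $q_i$ and $P_i$ together, we may assume that $P_i$ is not shielded from $P_j$ whenever $1\leq i<j\leq3$.

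For such $i$ and $j$, there is an edge of $G$ inside $P_i$ each of whose pairs lies in an edge meeting $P_j$.
Send the edge $e$ of the $(i,j)$-gadget onto this edge.
Then send each $e_{xx'}$ onto an edge which contains the images of $x$ and $x'$ and meets $P_j$, in such a way that the vertex attached to $p_j$ goes into $P_j$.
This is possible because $P_i$ and $P_j$ are disjoint.
We obtain a homomorphism from $H_k$ to $G$, again a contradiction.
\end{proof}

To make the sets $P_i$ large, we use the fact that a $k$-graph without a large independent set has many edges in every large vertex set.

\begin{lemma}
\label{lem:separated}
Let $k\geq3$ and $n\geq2k$.
Suppose that the $k$-graph $G$ has no independent set of size $n$ and admits no homomorphism from $H_k$.
Then every $U\subseteq V(G)$ with $|U|\geq n^{k+1}$ contains a separated pair $X,Y$ with $|X|,|Y|\geq|U|/n^{k+1}$.
\end{lemma}

\begin{proof}
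Put $s=|U|$.
Every $n$-subset of $U$ contains an edge, so by double counting $G[U]$ has at least $\binom sk/\binom nk\geq(s/n)^k$ edges.
As long as some $(k-1)$-subset of $U$ lies in a positive number of remaining edges, but in fewer than $s/n^k$, delete all these edges.
Each $(k-1)$-set is used at most once, so fewer than $s^{k-1}\cdot s/n^k$ edges are deleted.
Hence some edge $q=\{q_1,\dots,q_k\}$ survives, and
\[
    |N(q\setminus\{q_i\})\cap U|\geq\frac s{n^k}\qquad\text{for every }i\in[k].
\]
We can now greedily choose pairwise disjoint sets $P_i\subseteq N(q\setminus\{q_i\})\cap U$, each of size
\[
    \left\lfloor\frac s{kn^k}\right\rfloor\geq\frac s{2kn^k}\geq\frac s{n^{k+1}}.
\]
By Lemma~\ref{lem:gadgets}, two of them form a separated pair.
\end{proof}

\subsection{From homomorphisms to copies}

The next lemma is the usual supersaturation argument for blow-ups, which goes back to Erd\H{o}s~\cite{Erdos64}; compare~\cite[Proposition~6.2]{FH21}.

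\begin{lemma}
\label{lem:blowup}
Let $H$ be a $k$-graph on $h\geq k$ vertices, and let $M\geq h$.
Suppose that every $k$-graph on $M$ vertices has an independent set of size $n$ or admits a homomorphism from $H$.
Then $r_k(H,K_n)\leq M^C$, where $C$ depends only on $h$.
\end{lemma}

\begin{proof}
Identify $V(H)$ with $[h]$.
Let $G$ be a $k$-graph with no independent set of size $n$, on a set $V$ of
\[
    N>h^4(hM)^{h^{h+1}}
\]
vertices.
It suffices to find a copy of $H$ in $G$.

Every $M$-subset of $V$ contains an $h$-set $S$ such that $G[S]$ admits a homomorphism from $H$.
So there are at least $\binom Nh/\binom Mh\geq(N/M)^h$ such sets $S$.
By the pigeonhole principle, there is a map $f:[h]\to[h]$ for which
\[
    T=\{(x_1,\dots,x_h)\in V^h:\ v\mapsto x_{f(v)}\text{ is a homomorphism from $H$ to $G$}\}
\]
has density $\gamma\geq(hM)^{-h}$ in $V^h$.
As $T$ is nonempty, $f$ is injective on every edge of $H$.

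Choose vertices $x_{i,a}\in V$, for $i,a\in[h]$, independently and uniformly at random.
Applying Jensen's inequality once in each coordinate gives
\[
    \mathbb P\bigl[(x_{1,a_1},\dots,x_{h,a_h})\in T\text{ for all }(a_1,\dots,a_h)\in[h]^h\bigr]\geq\gamma^{h^h}>\frac{h^4}N.
\]
The probability that two of the chosen vertices coincide is at most $h^4/N$.
So there is an outcome in which the event above holds and all the $x_{i,a}$ are distinct.

The map $v\mapsto x_{f(v),v}$ is then injective.
Given an edge $e$ of $H$, we can choose $(a_1,\dots,a_h)$ with $a_{f(v)}=v$ for all $v\in e$, because $f$ is injective on $e$.
The corresponding tuple lies in $T$, so the image of $e$ is an edge of $G$.
Thus $G$ contains a copy of $H$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:three} and~\ref{thm:k}]
The lower bounds are given by Proposition~\ref{prp:lower}.
For the upper bounds, fix $k\geq3$.
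By monotonicity, we may assume that $n$ is a large power of $2$.
In particular, with $L=10^5n$, we may assume that $n\geq2k$ and $n^{k+1}\leq2^{\sqrt L}$.

Suppose that a $k$-graph $G$ on $2^L$ vertices has no independent set of size $n$ and admits no homomorphism from $H_k$.
By Lemma~\ref{lem:separated}, it satisfies the hypothesis of Proposition~\ref{prp:criterion}.
That proposition gives an independent set of size $n$, a contradiction.
Hence Lemma~\ref{lem:blowup} applies with $M=2^L$, and
\[
    r_k(H_k,K_n)\leq2^{O_k(n)}.
\]
Finally, $r_3(H_3,K_{n,n,n})\leq r_3(H_3,K_{3n})\leq2^{O(n)}$.
\end{proof}

\begin{remark*}
Since homomorphisms compose, the same proof gives $r_k(H,K_n)\leq2^{O_H(n)}$ for every $k$-graph $H$ with a homomorphism to $H_k$.
If $H$ also has no positional labeling, then $r_k(H,K_n)=2^{\Theta_H(n)}$.
\end{remark*}

\end{document}
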